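\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\cU{\mathcal U}
\def\one{\mathbf 1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{\bf When is balanced growth optimal?\\ Dynamic proteome allocation in self-replicating cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resource allocation theories of microbial growth rest on the premise that, in a constant medium, the best a cell can do is to grow at its fastest steady state. We decide when this premise is true for kinetic self-replicator models, in which the cell freely chooses at each instant which proteins to synthesize. If every precursor of protein synthesis is imported in one step, it is true: optimal allocations exist and reach the best steady state in finite time. This proves the turnpike conjecture of Giordano, Mairet, Gouz\'e, Geiselmann and de Jong (2016). For a general network, the best steady state can be optimal only if a reciprocity relation holds between the sensitivities of its enzymes, and for nondegenerate elementary modes this relation is equivalent to local optimality. We show that the relation fails, for all values of the kinetic constants, as soon as an essential nutrient must be processed between its uptake and the ribosome. A periodic allocation then grows strictly faster than every steady state. Finally, for $n$ enzymes with concave rate laws, the speed-up is at most $n+1$, and some Michaelis--Menten pathways achieve $n/21$.
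\end{abstract}

\section{Introduction}

Much of the quantitative theory of microbial growth is built on self-replicator models, in which enzymes make precursors and ribosomes turn these precursors into new enzymes and new ribosomes \cite{Mol09,Sco10,Gio16,DL20}. In a constant medium, the equations are
\begin{subequations}\label{eq:ext}
\begin{gather}
\dot X=\sum_{j=1}^n N_j\,E_jf_j(y)-a\,E_0f_0(y),\\
\dot E_j=\alpha_j(t)\,E_0f_0(y),\qquad j=0,\dots,n.
\end{gather}
\end{subequations}
The vector $X\in\RR_+^m$ collects the amounts of the metabolites, $E_1,\dots,E_n$ are the masses of the enzymes and $E_0$ is the mass of the ribosomes. We write $P=E_0+\dots+E_n$ and $y=X/P$. Reaction $j$ has stoichiometric vector $N_j\in\RR^m$ and rate $f_j(y)$ per unit of enzyme, and one unit of protein costs the precursors $a\in\RR_+^m\setminus\{0\}$. The control $\alpha(t)$ lies in the unit simplex $\Delta\subset\RR^{n+1}$ and gives the share of protein synthesis devoted to each protein. With the proteome fractions $r=E/P\in\Delta$, System~\eqref{eq:ext} becomes
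\begin{equation}\label{eq:sys}
\dot y=\sum_{j=1}^nN_jv_j-\mu\,(a+y),\qquad \dot r=\mu\,(\alpha-r),
\end{equation}
where $v_j=r_jf_j(y)$, and $\mu=v_0=\dot P/P$ is the growth rate.

The central notion of the theory is \emph{balanced growth}. A \emph{balanced state} is an equilibrium $(y,r)$ of \eqref{eq:sys} with $\mu>0$, and hence $\alpha=r$. The largest growth rate $\mu^*$ of such a state is commonly identified with the highest fitness attainable in the medium. A cell, however, need not keep its composition constant. If $\cU$ is the set of measurable controls $\RR_+\to\Delta$, the highest attainable rate is
\begin{equation}\label{eq:Lambda}
\Lambda^*:=\sup\Big\{\limsup_{t\to+\infty}\frac{\ln P(t)}{t}:\ \alpha\in\cU,\ (y(0),r(0))\in\RR^m_+\times\Delta\Big\}\geq\mu^*.
\end{equation}

Earlier work falls into three groups. The first one is static. Resource balance analysis \cite{GFS11}, elementary growth modes \cite{dG20} and growth balance analysis \cite{DL20,DLEL23} compute $\mu^*$ and describe its maximizers for networks of arbitrary size. They take balanced growth as given.

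The second group studies time-dependent allocation, mostly with a single precursor pool. Giordano et al.\ \cite{Gio16} used the maximum principle to show that, in their model, an optimal solution can reach the best steady state only through infinitely many switches. They conjectured that optimal solutions do reach this state and then stay there. Extremals, switching curves and turnpike estimates for singular arcs have since been obtained for this model and its variants \cite{YMG18,Yab22,Cai22}, and for a dynamic version of resource balance analysis \cite{Sad26}. We know of no proof of the conjecture. Recently, Huang and Lin \cite{HL26} constructed feedback laws that drive a one-pool model to its best steady state, and stated that no strategy grows faster in that model. They also optimized multi-step pathways, at steady state.

The third group asks whether oscillations can be useful. The closest work to ours is that of Liebermeister \cite{Lie16}. He showed by a second-order expansion that spontaneous enzyme rhythms improve a prescribed cost--benefit function in some parameter regions of kinetic pathway models. The mechanism that he identified, an enzyme oscillating in phase with its substrate, is also at work below. Averaged fluxes in oscillating and growing systems are analysed in \cite{RR16}, and thermodynamic efficiency in \cite{HK16}. To our recollection, oscillatory solutions also appear in H.~Dourado's preprints on ``growth mechanics'', whose statements we have not been able to compare with ours. We know of no result that decides whether $\Lambda^*=\mu^*$ from the structure of the network, or that bounds $\Lambda^*/\mu^*$.

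This article addresses both questions. The conjecture of \cite{Gio16} turns out to be true, but to depend on the absence of intermediate metabolites. With one intermediate, the best steady state is \emph{never} optimal. The proofs start from an exact formula for the time that the cell needs to grow along a given path of metabolite levels. They use several classical ideas: path integrals of a one-form \cite{Mie62}, flat outputs \cite{FLMR95}, Goh's condition and the frequency test of periodic control \cite{Goh66,BFG73}, and the scaling of Fuller's problem \cite{ZB94}. The arguments are self-contained.

The results are stated in Section~\ref{sec:main}: one-step networks in Section~\ref{sec:one}, general networks in Section~\ref{sec:gen}, and the size of the gain in Section~\ref{sec:size}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:ex} two examples in closed form.

\section{Main results}\label{sec:main}

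An \emph{open face} of $\RR_+^m$ is the set of points having a prescribed set of zero coordinates. We assume throughout that:
\begin{itemize}
\item[(H1)] each $f_j$ is bounded and locally Lipschitz on $\RR_+^m$, and $C^2$ on every open face; moreover $f_0\geq0$;
\item[(H2)] no reaction consumes an absent metabolite: if $y_i=0$, then $a_if_0(y)=0$ and $N_{ij}f_j(y)\geq0$ for all $j\geq 1$;
\item[(H3)] there is at least one balanced state.
\end{itemize}
Reversible reactions, for which $f_j$ changes sign, are allowed. The solutions of \eqref{eq:sys} are global and remain in $\RR_+^m\times\Delta$. At a balanced state $\mu(a+y)=\sum N_jv_j$ is bounded, so the balanced states with $\mu\geq\mu^*/2$ form a compact set. Hence $\mu^*$ is attained, and we call \emph{maximal} a balanced state that attains it. We write $\tau_j=1/f_j$ wherever $f_j\neq0$, and $\one_j$ for the $j$-th coordinate vector.

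\subsection{One-step networks: the turnpike conjecture}\label{sec:one}

We say that the network is \emph{one-step} if $n=m$ and the following holds. For each $j\geq1$, $N_j=\one_j$, $a_j>0$, and $f_j$ is a positive nonincreasing function of $y_j$ alone. The rate $f_0$ is nondecreasing in each variable and positive on $(0,\infty)^m$. Each $y\in(0,\infty)^m$ then belongs to exactly one balanced state, whose growth rate is $1/\Theta(y)$, where
\begin{equation}\label{eq:Theta}
\Theta(y):=\tau_0(y)+\sum_{j=1}^m(a_j+y_j)\,\tau_j(y_j).
\end{equation}
There are no other balanced states. The function $\Theta$ tends to $+\infty$ at infinity and at the boundary of the orthant, and $\mu^*=1/\min\Theta$.

A control $\alpha^*$ is \emph{overtaking optimal} if $\liminf_{t\to+\infty}\ln(P^*(t)/P(t))\geq0$ for every other control with the same initial data. This is the criterion of \cite{Gio16}. We shall see that it amounts to the problem
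\begin{equation}\tag{$\mathcal P$}\label{OCP}
\boxed{\ \sup_{\alpha\in\cU}W(\alpha),\qquad W(\alpha):=\lim_{t\to+\infty}e^{-\mu^*t}P(t).\ }
\end{equation}

\begin{theorem}\label{th:one}
Consider a one-step network.
\begin{enumerate}
\item[(i)] One has $P(t)\leq Ce^{\mu^*t}$, where $C$ depends on the initial data but not on the control. In particular $\Lambda^*=\mu^*$.
\end{enumerate}
Assume moreover that $\Theta$ has a unique minimizer $y^*$, with positive definite Hessian, and let $(y^*,r^*)$ be the corresponding balanced state. Fix initial data whose entries are all positive.
\begin{enumerate}
\item[(ii)] The limit $W(\alpha)$ exists for every $\alpha\in\cU$. Problem~\eqref{OCP} has a solution and a positive value, and its solutions are exactly the overtaking optimal controls.
\item[(iii)] Every optimal trajectory reaches $(y^*,r^*)$ in finite time and stays there.
\end{enumerate}
\end{theorem}

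This theorem is proved in Section~\ref{sec:pf1}.

\begin{remark}
The assumption on $\Theta$ holds if $f_0=k_0\prod_i y_i/(K_i+y_i)$ and $f_j=k_j/(1+b_jy_j)$, with $k_j,K_i>0$ and $b_j\geq0$. Indeed, $\Theta$ then has a positive definite Hessian in the variables $\ln y_i$. The case $m=1$, $b_1=0$ is the model of \cite{Gio16}, so Theorem~\ref{th:one} proves the conjecture made there.
\end{remark}

\subsection{General networks: failure of balanced growth}\label{sec:gen}

Let $(y^*,r^*)$ be a maximal balanced state of an arbitrary network. Denote by $A=\{j\geq1:v_j^*\neq0\}$ the set of active reactions, and put $q^*_j=v_j^*/\mu^*$ for $j\in A$. For $\zeta\in\RR^A$ close to $q^*$, define
\begin{equation}\label{eq:T}
Y(\zeta):=\sum_{j\in A}\zeta_jN_j-a,\qquad T(\zeta):=\tau_0(Y(\zeta))+\sum_{j\in A}\zeta_j\,\tau_j(Y(\zeta)).
\end{equation}
By Lemma~\ref{le:flat} below, $T$ is well defined and has a local minimum $1/\mu^*$ at $q^*$. The decisive object is the antisymmetric matrix
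\begin{equation}\label{eq:C}
\boxed{\ C_{jk}:=N_j\cdot\nabla\tau_k(y^*)-N_k\cdot\nabla\tau_j(y^*),\qquad j,k\in A.\ }
\end{equation}
The condition $C=0$ is a reciprocity relation: running reaction $j$ affects the slowness $\tau_k$ exactly as running reaction $k$ affects $\tau_j$.

\begin{theorem}\label{th:crit}
Let $(y^*,r^*)$ be a maximal balanced state.
\begin{enumerate}
\item[(i)] If $C\neq0$, every neighbourhood of $(y^*,r^*)$ contains a periodic solution of \eqref{eq:sys}, with a continuous periodic control, whose mean growth rate is strictly larger than $\mu^*$. This solution can be reached from $(y^*,r^*)$ in finite time without leaving the neighbourhood. In particular $\Lambda^*>\mu^*$.
\item[(ii)] Assume that $A=\{1,\dots,n\}$, that $(N_1,\dots,N_n)$ is a basis of $\RR^m$, and that the Hessian of $T$ at $q^*$ is positive definite. If $C=0$, there is a neighbourhood of $(y^*,r^*)$ such that every trajectory remaining in it satisfies $P(t)=O(e^{\mu^*t})$.
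\end{enumerate}
\end{theorem}

The setting of (ii) is that of a nondegenerate elementary mode, in which case reciprocity is thus equivalent to local optimality. One might expect it to hold for suitable kinetic constants. The next result shows that the mere layout of the network forbids it.

Rate laws are functions of concentrations. Let the cell volume be $P+\rho\cdot X$, where $\rho\in\RR^m_+$ and $\rho\cdot a\leq1$, so that protein synthesis does not shrink the cell. We write
\begin{equation}\label{eq:g}
f_j(y)=g_j(x),\qquad x=\frac{y}{1+\rho\cdot y}.
\end{equation}
The choice $\rho=0$ is that of \cite{Gio16}, while $\rho=(1,\dots,1)$ gives the constant-density models of \cite{DL20,HL26}. We call reaction $k\geq 1$ a \emph{remote uptake} if
\begin{itemize}
\item it consumes no internal metabolite, that is $N_k\in\RR^m_+$;
\item its rate $g_k$ is nonincreasing in each internal concentration;
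\item the ribosomal rate $g_0$ does not depend on any $x_i$ such that $N_{ik}>0$.
\end{itemize}
A transporter whose product must be transformed before the ribosome can use it is the typical example. It may be reversible or subject to feedback inhibition.

\begin{theorem}\label{th:never}
Assume that $g_0$ is nondecreasing in each variable. If $v_k^*>0$ for some remote uptake $k$ at a maximal balanced state, then $C\neq0$ at this state, and therefore $\Lambda^*>\mu^*$.

Such a $k$ exists at every balanced state if there is a vector $\ell\in\RR_+^m$ with $\ell\cdot a>0$ such that $(\ell\cdot N_j)f_j\leq0$ for every reaction $j\geq1$ which is not a remote uptake.
\end{theorem}

One may think of $\ell_i$ as the nitrogen content of metabolite $i$. The last hypothesis then says that nitrogen enters the cell only through remote uptakes. Nothing else is asked of the rest of the network.

The two behaviours give a complete dichotomy for \emph{pathway networks}. In these, $\rho=0$ and each precursor (each $i$ with $a_i>0$) is made from an external nutrient by its own unbranched chain of reactions with unit stoichiometry. The first reaction of each chain has a positive rate, which is a nonincreasing function of its product alone. The rate $f_0$ is a nondecreasing function of the precursors alone, and is positive when they are all present.

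\begin{corollary}\label{co:dich}
In a pathway network, $\Lambda^*=\mu^*$ if, and only if, every chain consists of a single reaction.
\end{corollary}

These three statements are proved in Sections~\ref{sec:pf2} and~\ref{sec:pf3}.

\subsection{Size of the gain}\label{sec:size}

The periodic solutions of Theorem~\ref{th:crit} have small amplitude and bring a small gain. Large oscillations can do much better, and we determine the order of the largest possible speed-up.

\begin{theorem}\label{th:size}\
\begin{enumerate}
\item[(i)] If $f_0,\dots,f_n$ are nonnegative and concave, then $\Lambda^*\leq(n+1)\mu^*$.
\item[(ii)] For every $n\geq2$, there is a single chain of $n$ reactions, with a constant uptake rate and Michaelis--Menten laws for the other enzymes and for the ribosome, such that $\Lambda^*\geq n\mu^*/21$.
\end{enumerate}
\end{theorem}

The chains in (ii) satisfy the assumption of (i). The proof is in Section~\ref{sec:pf4}.

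\medskip
\noindent{\bf Scope.} As in \cite{Gio16,DL20}, all proteins have the same composition $a$ and none is degraded. When $\Lambda^*>\mu^*$, we do not determine $\Lambda^*$ or the regime that achieves it. The chains of Theorem~\ref{th:size}(ii) are extreme, since they store their precursor for many generations. We make no claim about the size of the gain for measured kinetic constants.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary results}

We often use $s=\ln(P(t)/P(0))$ as the independent variable, and a prime denotes $d/ds$. The first lemma says that near a maximal state one may choose the path of the metabolites freely, and gives the time needed to follow it.

\begin{lemma}\label{le:flat}
Let $(y^*,r^*)$ be a maximal balanced state.
\begin{enumerate}
\item[(i)] One has $r_j^*=0$ for $j\notin A\cup\{0\}$, and $Y(q^*)=y^*$. The vectors $a$, $y^*$ and $N_j$, $j\in A$, are tangent to the open face that contains $y^*$.
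\item[(ii)] There is $\eta>0$ with the following property. Let $\zeta:\RR_+\to\RR^A$ be $C^1$ with Lipschitz derivative, and assume that $|\zeta-q^*|,|\zeta'|,|\zeta''|\leq\eta$ a.e. Put $y=Y(\zeta)$ and
\begin{gather}
\theta=T(\zeta)+\sum_{j\in A}\tau_j(y)\,\zeta_j',\label{eq:theta}\\
r_0=\frac{\tau_0(y)}{\theta},\qquad r_j=\frac{\tau_j(y)(\zeta_j+\zeta_j')}{\theta}\quad(j\in A),\qquad \alpha=r+r',\label{eq:r}
\end{gather}
with $r_j=0$ for the other indices. Then $\alpha$ takes its values in $\Delta$. After the change of time $dt=\theta\,ds$, the pair $(y,r)$ solves \eqref{eq:sys} with $\mu=1/\theta$.
\item[(iii)] The function $T$ has a local minimum at $q^*$, equal to $1/\mu^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $r_j^*>0$ and $f_j(y^*)=0$. Setting $r_j$ to zero and renormalizing $r$ multiplies all the fluxes by the same factor larger than $1$. This gives a faster balanced state, which is impossible. The identity $Y(q^*)=y^*$ is the balance equation. If $y_i^*=0$, then $a_i=0$ by (H2), since $f_0(y^*)>0$. The balance equation becomes $\sum_jN_{ij}v_j^*=0$, and its terms are nonnegative by (H2). Hence $N_{ij}=0$ for $j\in A$.

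(ii) By (i) and (H1), the functions $\tau_j\circ Y$, $j\in A\cup\{0\}$, are $C^2$ near $q^*$. Thus $\theta$, $r$ and $\alpha$ are continuous functions of $(\zeta,\zeta',\zeta'')$. At $(q^*,0,0)$ they equal $1/\mu^*$, $r^*$ and $r^*$, because $\tau_0(y^*)=r_0^*/\mu^*$ and $\tau_j(y^*)q_j^*=r_j^*/\mu^*$. For small $\eta$, the number $\theta$ and the entries of $r$ and $\alpha$ with indices in $A\cup\{0\}$ are therefore positive. The entries of $r$ add up to $1$, and so do those of $\alpha$. Finally, $\mu=r_0f_0=1/\theta$ and $v_j=\mu(\zeta_j+\zeta_j')$ for $j\in A$. Consequently
\[
\sum_jN_jv_j-\mu(a+y)=\mu\sum_{j\in A}N_j\zeta_j'=\dot y,\qquad \mu(\alpha-r)=\mu r'=\dot r.
\]

(iii) By (ii), each constant $\zeta$ near $q^*$ gives a balanced state with growth rate $1/T(\zeta)\leq\mu^*$.
\end{proof}

For one-step networks, the last term of \eqref{eq:theta} is an exact derivative. We set
\[
G(y):=\sum_{j=1}^m\int_0^{y_j}\tau_j(u)\,du\geq0,\qquad L(y):=\Theta(y)-\frac1{\mu^*}\geq0.
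\]

\begin{lemma}\label{le:clock}
In a one-step network, $\ln P+\mu^*G(y)-\mu^*t$ is nonincreasing along every trajectory. While $y\in(0,\infty)^m$,
\begin{equation}\label{eq:clock}
\frac{d}{dt}\big[\ln P+\mu^*G(y)-\mu^*t\big]=-\mu^*\mu\,L(y).
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq1$ one has $r_j=\tau_jv_j=\tau_j\big(\dot y_j+\mu(a_j+y_j)\big)$. If $y\in(0,\infty)^m$, then also $r_0=\mu\tau_0$. Summing gives $1=\mu\Theta(y)+\frac{d}{dt}G(y)$, which is \eqref{eq:clock}. Otherwise $\mu=0$ by (H2), and $\frac{d}{dt}G(y)=1-r_0\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:one}}\label{sec:pf1}

Point (i) follows from Lemma~\ref{le:clock}, because $G\geq0$. We turn to (ii) and (iii).

\paragraph{Step 1: the variable $s$ ranges over $\RR_+$}
The $E_j$ are nondecreasing, and $\dot y_j=r_jf_j(0)>0$ whenever $y_j=0$. So all the entries of the state remain positive, and $\mu>0$.

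Suppose that $P$ is bounded. The function $X_j+a_jP$ has derivative $E_jf_j(y_j)\geq E_j(0)f_j(y_j)>0$. If it were bounded, $y_j$ would be bounded and this derivative would be bounded away from zero, which is absurd. Hence $y_j\to+\infty$ for every $j$. But then $\dot P\geq E_0(0)f_0(1,\dots,1)>0$ for large $t$, a contradiction.

Thus $t\mapsto s$ is an increasing bijection of $\RR_+$, and
\begin{equation}\label{eq:s}
y_j'=\frac{r_jf_j(y_j)}{r_0f_0(y)}-a_j-y_j,\qquad r'=\alpha-r.
\end{equation}
We define
\[
I(\alpha):=\int_0^\infty L(y)\,ds=\int_0^\infty\mu\,L(y)\,dt\in[0,+\infty],\qquad z:=y-y^*.
\]
Outside any neighbourhood of $y^*$, the function $L$ is bounded away from zero. Near $y^*$, one has $c_1|z|^2\leq L(y)\leq c_2|z|^2$ with $c_1,c_2>0$.

\paragraph{Step 2: trajectories of finite cost converge}
Assume that $I(\alpha)<\infty$. By \eqref{eq:s}, the function $e^s(a_j+y_j)$ is increasing. Given a small $\delta>0$, there is therefore $h>0$, independent of $s$, such that
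\begin{itemize}
\item $z_j(s)\geq\delta$ implies $z_j\geq\delta/2$ on $[s,s+h]$;
\item $z_j(s)\leq-\delta$ and $s\geq h$ imply $z_j\leq-\delta/2$ on $[s-h,s]$.
\end{itemize}
Each such interval contributes a fixed positive amount to $I(\alpha)$. Hence $z(s)\to0$.

Now let $F_j=r_jf_j(y_j^*)/f_0(y^*)-r_0(a_j+y_j^*)$. By \eqref{eq:s}, $F_j=r_0z_j'+o(1)$ as $s\to\infty$. Since $|r_0'|\leq1$, an integration by parts shows that $\int_s^{s+h}F_j\to0$ for every fixed $h$. As $F_j$ is Lipschitz, it follows that $F_j\to0$. The only point of $\Delta$ at which all the $F_j$ vanish is $r^*$. Hence $r\to r^*$, and $z'\to0$ by \eqref{eq:s}.

Integrating \eqref{eq:clock}, we conclude that $W(\alpha)$ exists and that
\begin{equation}\label{eq:W}
W(\alpha)=P(0)\exp\Big(\mu^*\big[G(y(0))-G(y^*)-I(\alpha)\big]\Big).
\end{equation}
This also holds, with $W(\alpha)=0$, when $I(\alpha)=+\infty$, because $G\geq0$.

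\paragraph{Step 3: existence of an optimal control}
We first exhibit a control of finite cost. For small $b>0$, the constant $\alpha=r^*+b(r^*-r(0))$ lies in $\Delta$. It brings $r$ to $r^*$ at $s=\ln(1+1/b)$. From then on we take $\alpha=r^*$. The ratios $w_j=(a_j+y_j)/(a_j+y_j^*)$ then satisfy
\[
w_j'=\gamma\varphi_j-w_j,\qquad \varphi_j=\frac{f_j(y_j)}{f_j(y_j^*)},\qquad \gamma=\frac{f_0(y^*)}{f_0(y)}.
\]
Let $V=\max(1,w_1,\dots,w_m)-\min(1,w_1,\dots,w_m)$, and let $w_i$ and $w_j$ be the largest and the smallest ratio. For almost every $s$, one of the following cases applies.
\begin{itemize}
\item If $w_j<1<w_i$, then $\varphi_i\leq1\leq\varphi_j$ and $V'=\gamma(\varphi_i-\varphi_j)-V\leq-V$.
\item If $w_j\geq1$, then $\gamma\varphi_i\leq1$ and $V'=w_i'\leq1-w_i=-V$.
\item If $w_i\leq1$, then $\gamma\varphi_j\geq1$ and $V'=-w_j'\leq w_j-1=-V$.
\end{itemize}
So $z=O(e^{-s})$, and the cost is finite.

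Take now a minimizing sequence for $I$, viewed as functions of $t$. A subsequence converges weakly-$*$ to some $\alpha^*\in\cU$. System~\eqref{eq:sys} is affine in $\alpha$ and its solutions are locally equi-Lipschitz. The trajectories therefore converge locally uniformly to that of $\alpha^*$. Fatou's lemma shows that $\alpha^*$ minimizes $I$. By \eqref{eq:W}, it solves \eqref{OCP} and $W(\alpha^*)>0$.

For any control $\alpha$, one has $\ln(P^*(t)/P(t))\to\ln W(\alpha^*)-\ln W(\alpha)\in[0,+\infty]$. Hence every solution of \eqref{OCP} is overtaking optimal, and no other control is. This proves (ii).

\paragraph{Step 4: arrival in finite time}
Consider an optimal trajectory, and set
\[
R(s):=\int_s^\infty L(y)\,d\sigma,\qquad d(s):=\max\big(|z(s)|^{1/2},|z'(s)|\big).
\]
By Step 2, $d(s)\to0$. Differentiating \eqref{eq:s} shows that $|z''|\leq M$ a.e.\ for large $s$, with some constant $M$. We claim that there are $c,\bar c,\delta>0$ such that, for all large $s$,
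\begin{equation}\label{eq:two}
c\,d(s)^5\leq R(s)-R\big(s+\delta d(s)\big)\leq R(s)\leq \bar c\,d(s)^5.
\end{equation}

We start with the last inequality. Write $d=d(s)$. Here $\zeta=a+y$ and $\zeta_j+\zeta_j'=v_j/\mu$, so that $r$ is given by \eqref{eq:r}. By Lemma~\ref{le:flat}(ii), the trajectory can be continued after $s$ by any path with the same values $z(s)$, $z'(s)$ that obeys the bounds of that lemma. If $d=0$, the zero path gives $R(s)=0$. Otherwise, fix $K$ with $6/K^2+4/K\leq\eta$, let $h=Kd$, and put
\[
\tilde z(s+hu)=(1-u)^2(1+2u)\,z(s)+u(1-u)^2\,h\,z'(s),\qquad 0\leq u\leq1,
\]
with $\tilde z=0$ after $s+h$. Then
\[
|\tilde z''|\leq \frac{6d^2}{h^2}+\frac{4d}{h}\leq\eta,\qquad |\tilde z'|\leq\eta h,\qquad |\tilde z|\leq(1+K)d^2.
\]
This path is admissible for small $d$, and its cost is at most $c_2K(1+K)^2d^5$. By optimality, $R(s)$ is not larger.

For the first inequality, let $\delta\leq1$ and $h=\delta d$. One has
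\[
\int_0^h|z(s)+\sigma z'(s)|^2d\sigma\geq\frac{h|z(s)|^2+h^3|z'(s)|^2}{16}\geq\frac{\delta^3d^5}{16},
\]
since the eigenvalues of $\left(\begin{smallmatrix}1&1/2\\1/2&1/3\end{smallmatrix}\right)$ exceed $1/16$. Moreover $|z(s+\sigma)-z(s)-\sigma z'(s)|\leq M\sigma^2/2$. Therefore
\[
\int_s^{s+h}|z|^2\geq\Big(\frac{\delta^3}{32}-\frac{M^2\delta^5}{20}\Big)d^5.
\]
A small enough $\delta$ completes the proof of \eqref{eq:two}, and we may assume $c<\bar c$.

Start from a large $s_0$ and define $s_{k+1}=s_k+\delta d(s_k)$. By \eqref{eq:two},
\[
R(s_{k+1})\leq(1-c/\bar c)R(s_k),\qquad d(s_k)\leq(R(s_k)/c)^{1/5}.
\]
So $\sum_kd(s_k)$ converges, and $s_k$ increases to a finite limit $\bar s$ with $R(\bar s)=0$. Thus $y=y^*$ on $[\bar s,\infty)$, and $r=r^*$ there by \eqref{eq:s}. This proves (iii).\qed

\subsection{Proof of Theorem~\ref{th:crit}}\label{sec:pf2}

In this proof we view the $\tau_j$ as functions of $\zeta$ through $Y$, and write $\partial_j=\partial/\partial\zeta_j$. Thus $C_{jk}=\partial_j\tau_k(q^*)-\partial_k\tau_j(q^*)$.

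\paragraph{Step 1: a faster periodic solution}
Since $C$ is antisymmetric and nonzero, there are $j,k\in A$ with $C_{jk}<0$. For $\omega,\eps>0$, let
\begin{equation}\label{eq:loop}
\zeta(s)=q^*+\eps\big(\cos(\omega s)\,\one_j+\sin(\omega s)\,\one_k\big).
\end{equation}
For fixed $\omega$ and small $\eps$, Lemma~\ref{le:flat}(ii) turns this path into a solution of \eqref{eq:sys}. The solution and its control are continuous and periodic in $t$. The mean growth rate is $1/\overline\theta$, where the bar denotes the average over a period in $s$. Taylor's formula at $q^*$ gives, as $\eps\to0$,
\begin{gather*}
\overline{T(\zeta)}=\frac1{\mu^*}+\frac{\eps^2}{4}\big(\partial_j^2T+\partial_k^2T\big)+o(\eps^2),\\
\overline{\tau_j\zeta_j'}=-\frac{\eps^2\omega}{2}\,\partial_k\tau_j+O(\eps^3),\qquad
\overline{\tau_k\zeta_k'}=\frac{\eps^2\omega}{2}\,\partial_j\tau_k+O(\eps^3).
\end{gather*}
By \eqref{eq:theta},
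\[
\overline\theta=\frac1{\mu^*}+\frac{\eps^2}{4}\big(\partial_j^2T+\partial_k^2T-2\omega|C_{jk}|\big)+o(\eps^2).
\]
We first fix $\omega$ so large that the bracket is negative, and then take $\eps$ small. This yields $1/\overline\theta>\mu^*$.

To reach this solution from $(y^*,r^*)$, replace $\eps$ in \eqref{eq:loop} by $\eps\chi(s)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Lemma~\ref{le:flat}(ii) still applies for small $\eps$, and the whole trajectory tends uniformly to $(y^*,r^*)$ as $\eps\to0$. This proves (i).

\paragraph{Step 2: local optimality under reciprocity}
Under the assumptions of (ii), $Y$ is an affine bijection, and $y^*\in(0,\infty)^m$ by Lemma~\ref{le:flat}(i). Along a trajectory near $(y^*,r^*)$, put $\zeta=Y^{-1}(y)$ and $z=\zeta-q^*$. By \eqref{eq:sys}, $z_j'=v_j/\mu-\zeta_j$. This is a continuous function of the state, and it vanishes at $(y^*,r^*)$. The identity $\sum_{j\geq0}\tau_jv_j=1$ reads
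\[
\frac{dt}{ds}=T(\zeta)+\tau(\zeta)\cdot z',\qquad \tau=(\tau_1,\dots,\tau_n).
\]
One has $\tau(\zeta)=\tau(q^*)+Hz+O(|z|^2)$, and $C=0$ means that $H$ is symmetric. Also $T(\zeta)\geq1/\mu^*+c|z|^2$ for some $c>0$. Hence
\[
\frac{dt}{ds}\geq\frac1{\mu^*}+\Big(\tau(q^*)\cdot z+\frac12\,z\cdot Hz\Big)'+\big(c-O(|z'|)\big)|z|^2.
\]
The last term is nonnegative in a small enough neighbourhood. Integrating gives $s\leq\mu^*t+O(1)$, which is (ii).\qed

\begin{remark}[No external clock is needed]
Suppose that $A=\{1,\dots,n\}$, that the $N_j$ form a basis, and that $C_{jk}<0$. Then $(z,z')$ are local coordinates on the state space. Let $F$ be the vector field acting by $Z\mapsto(i\omega+\eps^2-|Z|^2)Z$ on $Z=z_j+iz_k$, and by $z_l\mapsto-z_l$ on the other coordinates. The equation $(z'-F(z))'=-(z'-F(z))$ prescribes $z''$, and hence $\alpha$ through \eqref{eq:r}, as a function of the state near the orbit \eqref{eq:loop}. Under this time-independent feedback, the faster periodic solution is a stable limit cycle.
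\end{remark}

\subsection{Proofs of Theorem~\ref{th:never} and Corollary~\ref{co:dich}}\label{sec:pf3}

All the derivatives below are evaluated at the maximal state. They are taken along its open face, by Lemma~\ref{le:flat}(i).

\paragraph{Step 1: an identity at maximal states}
Let $k\in A$. By Lemma~\ref{le:flat}(iii),
\[
0=\partial_kT(q^*)=\tau_k+N_k\cdot\nabla\tau_0+\sum_{j\in A}q_j^*\,N_k\cdot\nabla\tau_j.
\]
Since $\sum_{j\in A}q_j^*N_j=a+y^*$, definition \eqref{eq:C} gives
\begin{equation}\label{eq:D}
\sum_{j\in A}q_j^*\,C_{jk}=\tau_k+(a+y^*)\cdot\nabla\tau_k+N_k\cdot\nabla\tau_0.
\end{equation}

\paragraph{Step 2: the sign for a remote uptake}
Let $k$ be a remote uptake with $v_k^*>0$, so that $\tau_k>0$. Put $\sigma_j=1/g_j$. For any vector $u$, the chain rule applied to \eqref{eq:g} gives
\[
(1+\rho\cdot y)\;u\cdot\nabla_y\tau_j=u\cdot\nabla_x\sigma_j-(\rho\cdot u)\;x\cdot\nabla_x\sigma_j .
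\]
Using $y=(1+\rho\cdot y)x$, the right-hand side of \eqref{eq:D} becomes
\[
\tau_k+\frac{a\cdot\nabla\sigma_k+(1-\rho\cdot a)\,x\cdot\nabla\sigma_k+N_k\cdot\nabla\sigma_0-(\rho\cdot N_k)\,x\cdot\nabla\sigma_0}{1+\rho\cdot y^*}.
\]
The first two terms of the numerator are nonnegative, because $\sigma_k$ is nondecreasing and $\rho\cdot a\leq1$. The third one vanishes by the definition of a remote uptake. The fourth one is nonnegative, because $\sigma_0$ is nonincreasing and $N_k\in\RR_+^m$. Therefore
\[
\sum_{j\in A}q_j^*\,C_{jk}\geq\tau_k>0.
\]
So $C\neq0$, and Theorem~\ref{th:crit}(i) applies.

\paragraph{Step 3: some remote uptake is active}
At any balanced state,
\[
\sum_{j\geq1}(\ell\cdot N_j)\,v_j=\mu\,\ell\cdot(a+y)>0.
\]
By assumption, a positive term of this sum comes from a remote uptake $k$. As $\ell\cdot N_k\geq0$, this forces $v_k>0$. Theorem~\ref{th:never} is proved.

\paragraph{Step 4: pathway networks}
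If every chain has one reaction, the network is one-step and Theorem~\ref{th:one}(i) applies. Otherwise, the first reaction of a longer chain is a remote uptake. Theorem~\ref{th:never} then applies, with $\ell$ the indicator vector of the metabolites of that chain.\qed

\subsection{Proof of Theorem~\ref{th:size}}\label{sec:pf4}

\paragraph{Step 1: the upper bound}
We shall build a balanced state by averaging a trajectory. Consider one with $\lambda:=\limsup_{t\to\infty} t^{-1}\ln P(t)>0$. By (H1), $\lambda$ is finite and $|X(t)|\leq|X(0)|+O(tP(t))$. Fix $\eps\in(0,\lambda/2)$, choose $t_k\to\infty$ with $t_k^{-1}\ln P(t_k)\to\lambda$, and set
\[
w_k(t)=e^{-\lambda t-\eps|t-t_k|},\qquad Z_k=\int_0^\infty w_kP\,dt,\qquad \langle F\rangle=\frac1{Z_k}\int_0^\infty w_kP\,F\,dt.
\]
The integral $Z_k$ is finite, and $\langle\cdot\rangle$ is an average with respect to a probability measure. Integrating over $[t_k,t_k+1]$ only, we get $Z_k\geq e^{-\lambda-\eps}e^{-\eps t_k/2}$ for large $k$. Hence $w_k(0)/Z_k\to0$.

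Multiply the equations $\dot P=Pv_0$ and $\dot X=P(\sum_jN_jv_j-av_0)$ by $w_k/Z_k$, and integrate by parts. Since $|\dot w_k+\lambda w_k|\leq\eps w_k$, we obtain, as $k\to\infty$,
\begin{gather*}
|\langle v_0\rangle-\lambda|\leq\eps+o(1),\\
\Big|\sum_{j\geq1}N_{ij}\langle v_j\rangle-a_i\langle v_0\rangle-\lambda\langle y_i\rangle\Big|\leq\eps\langle y_i\rangle+o(1).
\end{gather*}
The $v_j$ are bounded and $\eps<\lambda/2$, so $\limsup_k|\langle y\rangle|$ is bounded independently of $\eps$. By Jensen's inequality, $0\leq\langle v_j\rangle\leq\langle f_j(y)\rangle\leq f_j(\langle y\rangle)$. Letting $k\to\infty$ and then $\eps\to0$ along subsequences, we find $\bar y\in\RR_+^m$ and $\bar v$ such that
\[
\bar v_0=\lambda,\qquad\sum_{j\geq1}N_j\bar v_j=\lambda(a+\bar y),\qquad0\leq\bar v_j\leq f_j(\bar y).
\]
Write $\bar v_j=\bar r_jf_j(\bar y)$ with $\bar r_j\in[0,1]$, and let $\Sigma=\sum_{j\geq0}\bar r_j\in(0,n+1]$. Then $(\bar y,\bar r/\Sigma)$ is a balanced state with growth rate $\lambda/\Sigma$. Thus $\lambda\leq(n+1)\mu^*$, which proves (i).

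\paragraph{Step 2: a chain whose balanced states are slow}
Let $m=n$, $N_1=\one_1$, $N_j=\one_j-\one_{j-1}$ for $2\leq j\leq n$, and $a=\one_n$. The rate laws are
\[
f_1=U,\qquad f_j=\frac{\kappa\,y_{j-1}}{1+y_{j-1}/K}\quad(2\leq j\leq n),\qquad f_0=\frac{y_n}{\delta(\delta^2+y_n)},
\]
with $\delta=1/100$, $B=(1+\delta)e^{2n}\delta^{1-n}$ and
\[
U=\frac{B}{(1-\delta)(e-2)},\qquad K=\frac B\delta,\qquad\kappa=\frac{e\,\delta(1+\delta)}{(1-\delta)^2}.
\]
At a balanced state, $v_n\geq\mu$ and $v_{j-1}=v_j+\mu y_{j-1}\geq\mu y_{j-1}$ for $2\leq j\leq n$. Hence $v_j\leq\kappa r_jy_{j-1}\leq\kappa r_jv_{j-1}/\mu$. Multiplying these inequalities and using $v_1=Ur_1$, we get
\[
\mu^n\leq U\kappa^{n-1}r_1\cdots r_n\leq U\kappa^{n-1}n^{-n}.
\]
Since $e(e-2)>1$,
\[
U\kappa^{n-1}=\frac{e^{3n}(1+\delta)^n}{e(e-2)(1-\delta)^{2n-1}}\leq\Big(\frac{e^3(1+\delta)}{(1-\delta)^2}\Big)^n,
\]
and therefore
\begin{equation}\label{eq:slow}
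\mu^*\leq\frac{e^3(1+\delta)}{(1-\delta)^2\,n}.
\end{equation}

\paragraph{Step 3: a wave of gene expression}
Take $r_0(0)=\delta$ and $\alpha_0\equiv\delta$. Then $r_0\equiv\delta$, and $\mu=y_n/(\delta^2+y_n)\leq1$, so that $dt\geq ds$. We call \emph{stage $j$} the period during which $s\in[j-1,j)$ modulo $n$, and we set $\alpha_j=1-\delta$ during this stage. Stages $1,\dots,n$ form a \emph{cycle}. The quantities
\[
Q_j:=P+X_j+\dots+X_n
\]
satisfy $\dot Q_j=E_jf_j\geq0$, and $X_{j-1}=Q_{j-1}-Q_j$. We claim that the inequality
\begin{equation}\label{eq:inv}
Q_n\geq(1+\delta)e^nP
\end{equation}
holds at the end of a cycle if it holds at its start.

By homogeneity, assume that $P=1$ and $s=0$ at the start. During the cycle $1\leq P\leq e^n$, so $y_n=Q_n/P-1\geq\delta$ and
\begin{equation}\label{eq:fast}
\mu\geq\frac1{1+\delta}.
\end{equation}
In particular, the cycle is completed in finite time. During stage $j$ one has $E_j\geq(1-\delta)(e^s-e^{j-1})$. Since $dt\geq ds$, it follows that
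\[
\int_{\text{stage }1}E_1\,dt\geq(1-\delta)(e-2),\qquad\int_{\text{stage }j}r_j\,dt\geq\frac{1-\delta}e.
\]
The first inequality gives $Q_1\geq B$ at the end of stage $1$.

Let $j\geq2$ and $B_{j-1}=\delta^{j-2}B$, and assume that $Q_{j-1}\geq B_{j-1}$ at the start of stage $j$. Suppose that $Q_j<\delta B_{j-1}$ at the end of this stage. Then $X_{j-1}\geq(1-\delta)B_{j-1}$ throughout the stage. As $f_j$ is increasing and $B_{j-1}/(PK)\leq\delta$, we get
\[
\dot Q_j=r_jPf_j\geq r_j\,\frac{\kappa(1-\delta)B_{j-1}}{1+\delta}.
\]
So $Q_j$ increases during the stage by at least
\[
\frac{\kappa(1-\delta)^2}{e(1+\delta)}\,B_{j-1}=\delta B_{j-1},
\]
which is a contradiction. By induction, $Q_n\geq\delta^{n-1}B=(1+\delta)e^{2n}$ at the end of the cycle, where $P=e^n$. This is \eqref{eq:inv}.

If the initial state satisfies \eqref{eq:inv}, then \eqref{eq:fast} holds for all times. Together with \eqref{eq:slow}, this gives
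\[
\frac{\Lambda^*}{\mu^*}\geq\frac{n}{e^3}\Big(\frac{1-\delta}{1+\delta}\Big)^2\geq\frac n{21},
\]
and (ii) is proved.\qed

\section{Explicit illustrations}\label{sec:ex}

We end with the two shortest chains, for which the computations can be done by hand.

The model of \cite{Gio16} has $m=1$, $a=1$, a constant uptake rate $f_1=k$, and $f_0=y/(K+y)$. Here $\Theta(y)=1+K/y+(1+y)/k$, so that
\[
y^*=\sqrt{Kk},\qquad\mu^*=\frac{k}{1+k+2\sqrt{Kk}}.
\]
Lemma~\ref{le:clock} gives $P(t)\leq P(0)\exp\big(\mu^*(t+y(0)/k)\big)$ for every allocation. By Theorem~\ref{th:one}, each optimal trajectory arrives at the steady state in finite time.

Let us now insert one intermediate. Take $N_1=\one_1$, $N_2=\one_2-\one_1$, $a=\one_2$ and
\[
f_1=1,\qquad f_2=\frac{y_1}{1/2+y_1},\qquad f_0=\frac{y_2}{5/2+y_2}.
\]
Then $\zeta_1=1+y_1+y_2$, $\zeta_2=1+y_2$, and
\[
T=(1+y_1+y_2)+(1+y_2)\Big(1+\frac1{2y_1}\Big)+1+\frac5{2y_2}.
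\]
This function is strictly convex in $(\ln y_1,\ln y_2)$ and is critical at $y^*=(1,1)$. Hence $\mu^*=2/19$. One finds $q_2^*=2$ and $C_{21}=1/2$, in agreement with \eqref{eq:D} for $k=1$.

Consider the loop $y_1=1+\eps\cos8s$, $y_2=1+\frac\eps2\sin8s$. It gives
\[
\zeta_1+\zeta_1'=3+5\eps\cos8s-\tfrac{15}2\eps\sin8s,\qquad \zeta_2+\zeta_2'=2+4\eps\cos8s+\tfrac12\eps\sin8s.
\]
For $\eps\leq1/60$, the three numerators in \eqref{eq:r} are positive, with logarithmic derivatives smaller than $1/2$ in absolute value. So $r_j'/r_j>-1$ for each $j$, and the control $\alpha=r+r'$ is admissible. The average of \eqref{eq:theta} is exactly
\[
\overline\theta=8-\frac1{\sqrt{1-\eps^2}}+\frac{5}{2\sqrt{1-\eps^2/4}}\leq\frac{19}2-\frac{3\eps^2}{16}.
\]
The inequality holds because all the nonconstant terms of the power series are negative. The relative gain of this loop is minute, about $5\times10^{-6}$ for $\eps=1/60$. It is nevertheless enough to show that the turnpike conjecture, true for the first chain, is false for the second.

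\end{document}
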